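# A direct proof of the coverage theorem for piecewise continuous processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maullin-Sapey and Telschow bounded, from below and above, the asymptotic coverage of confidence regions for excursion sets when the limiting error process is only piecewise continuous. We prove both bounds in about a page, from compactness and the portmanteau theorem. The proof follows the points at which coverage fails. It needs no shrinking neighbourhood of the level set, no tightness argument, and no limit theorem for suprema over moving sets.

## 1. Introduction

Let $\hat\mu_n$ estimate a real function $\mu$ on a compact metric space $S$. Let $\tau_n>0$ tend to $0$, and put $\hat H_n=\tau_n^{-1}(\hat\mu_n-\mu)$. For $q\in\mathbb R$, let $\mathrm{Cov}_n$ be the coverage event that
$$
\{\hat\mu_n<-q\tau_n\}\subseteq\{\mu<0\}\quad\text{and}\quad\{\hat\mu_n>q\tau_n\}\subseteq\{\mu>0\}.
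$$

**Previous results.** Mammen and Polonik [2] studied such regions for density level sets. Sommerfeld, Sain and Schwartzman [3] found the limiting coverage under a functional central limit theorem with a continuous limit. Maullin-Sapey, Schwartzman and Nichols [4] treated intersections and unions of excursion sets. Telschow, Ren and Schwartzman [5] reduced coverage to limit theorems for suprema near the level set, together with a tightness condition. Discontinuous limits were studied in a different framework by Bücher, Segers and Volgushev [6].

The main theorem of Maullin-Sapey and Telschow [1, Theorem 6, "Confidence Regions for Piecewise Continuous Functions"] allows piecewise continuous limits. Its proof, the only one we know, follows the strategy of [5] and has five parts:

1. Deterministic limit theorems for suprema over moving sets (Theorems 1 and 3 and Corollary 1 there).
2. A generalised continuous mapping theorem, deferred to a supplement.
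3. A limit theorem for random suprema over moving sets (Theorem 5 there), which is then invoked three times.
4. A splitting of $S$ into a band $\{|\mu|\le\eta_n\}$ and its complement, for an auxiliary sequence $\eta_n$.
5. A proof that $\sup_S|\hat H_n|$ is asymptotically tight, to handle the complement.

**What is new.** We give a direct proof of that theorem. A point $s$ is wrongly placed in the upper region exactly when
$$
\mu(s)\le0\quad\text{and}\quad \hat H_n(s)>q+|\mu(s)|/\tau_n .
$$
We keep the term $|\mu(s)|/\tau_n$ and pass to the limit along a convergent sequence of such points. The result is one inequality, (3) below. It shows both that the limit statistic is at least $q$ and that $\mu$ tends to $0$ along the sequence. This removes parts 4 and 5. Since no supremum has to converge, parts 1–3 give way to one subsequence extraction and a short lemma about closed sets.

The proof also separates the hypotheses. The lower bound needs no pointwise limit of $\hat H_n$, and the upper bound needs no confinement.

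**Borrowed ideas.** The closed sets in our lemma are those of the textbook proof of the extended continuous mapping theorem [8, Theorem 18.11]. The extraction of a subsequence inside one cell of the partition appears in [1], as does the first observation in the proof of (ii). The fact that near-maximisers localise themselves is familiar from the differentiation of supremum functionals; see [9]. The only result our proof quotes is the portmanteau theorem.

## 2. The theorem

Write $\mathbb P^*$ and $\mathbb P_*$ for outer and inner probability, and $\rightsquigarrow$ for weak convergence as in [7]. The portmanteau theorem [7, Theorem 1.3.4] concerns arbitrary maps $X_n$ and a Borel measurable map $X$ into a metric space. It says that $X_n\rightsquigarrow X$ if and only if
$$
\limsup_n\mathbb P^*(X_n\in K)\le\mathbb P(X\in K)\quad\text{for every closed }K.\tag{1}
$$

Fix a locally finite partition $\{V_i\}$ of $S$ into nonempty cells. It is finite because $S$ is compact. Let $\mathcal P$ be the set of functions $f:S\to\mathbb R$ such that each $f|_{V_i}$ has a continuous extension $f^i:\overline{V_i}\to\mathbb R$. As in [1, Definition 2], $f\in\mathcal P$ is an *upper restrained bound* for a sequence $(f_n)$ if
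$$
\lim_{\delta\downarrow0}\ \limsup_n\ \sup_{t\in V_i,\ d(t,s)<\delta}f_n(t)\ \le\ \max\{f^i(s),f(s)\}\qquad\text{for all }i\text{ and }s\in\overline{V_i}.\tag{2}
$$

The hypothesis of [1] is a "pointwise central limit theorem with confinement" (Definitions 4–7 there). It has two parts.

**(P) Pointwise limit.** The finite-dimensional distributions of $\hat H_n$ converge weakly to those of a process $H$ with paths in $\mathcal P$.

**(C) Confinement.** There are subsets $F_n,F$ of a metric space and maps $G_n:\Omega\to F_n$ and $G:\Omega\to F$, with $G_n\rightsquigarrow G$ and the law of $G$ concentrated on a separable set. There are also maps $l_n,u_n:F_n\to\ell^\infty(S)$ and $l,u:F\to\mathcal P$ such that:

- almost surely, $l_n(G_n)\le\hat H_n\le u_n(G_n)$ on $S$;
- whenever $x_n\in F_n$ and $x_n\to x\in F$, the function $u(x)$ is an upper restrained bound for $(u_n(x_n))$, and $-l(x)$ is one for $(-l_n(x_n))$;
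- the values of $L=l(G)$ and $U=u(G)$ at each point of $S$ are random variables.

This formulation makes explicit four conventions that [1] leaves unstated. Section 4 shows that they hold in the applications of [1] and that the theorem can fail without them.

Put $Z=\mu^{-1}(0)$ and
$$
Z_i^+=\bigcap_{\eta>0}\overline{\overline{\mu^{-1}[0,\eta]}\cap V_i},\qquad
Z_i^-=\bigcap_{\eta>0}\overline{\overline{\mu^{-1}[-\eta,0]}\cap V_i}.
$$
These are the sets $\mathfrak u_i^\pm(0)$ of [1]. With $\sup\emptyset=-\infty$, let
$$
T=\max_i\ \max\Big\{\sup_{Z_i^+}(-L^i),\ \sup_{Z_i^-}U^i\Big\}.
$$
This is a random variable. Indeed, the values of $L^i$ and $U^i$ are limits of values of $L$ and $U$, and by continuity each supremum may be taken over a countable dense subset.

**Theorem** (Maullin-Sapey and Telschow). *Let $q\in\mathbb R$.*

*(i) Under (C),* $\quad\displaystyle\liminf_n\mathbb P_*(\mathrm{Cov}_n)\ge\mathbb P(T<q)$.

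*(ii) Under (P),* $\quad\displaystyle\limsup_n\mathbb P^*(\mathrm{Cov}_n)\le\mathbb P\Big(\sup_Z|H|\le q\Big)$.

No continuity of $\mu$, and no continuity or measurability of $\hat\mu_n$, is assumed.

## 3. Proof

**Lemma.** *Let $G_n,G$ be as in (C), and let $B_n\subseteq F_n$. There is a measurable event $A$ such that*

- $\limsup_n\mathbb P^*(G_n\in B_n)\le\mathbb P(A)$;
- *for each $\omega\in A$ there are $x_n\in F_n$ with $x_n\to G(\omega)$ and $x_n\in B_n$ for infinitely many $n$.*

*Proof.* Let $C_m$ be the closure of $\bigcup_{n\ge m}B_n$. Let $\Sigma$ be the support of the law of $G$, so that $\mathbb P(G\in\Sigma)=1$ by separability. Put $A=\{G\in\Sigma\cap\bigcap_mC_m\}$. By (1),
$$
\limsup_n\mathbb P^*(G_n\in B_n)\le\mathbb P(G\in C_m)\downarrow\mathbb P(A)\qquad(m\to\infty).
$$

Let $\omega\in A$ and $x=G(\omega)$. Since $x$ lies in every $C_m$, there are $n_1<n_2<\cdots$ and $x_{n_k}\in B_{n_k}$ with $x_{n_k}\to x$. The remaining terms can be filled in because $d(x,F_n)\to0$. Otherwise some open ball $O$ about $x$ would miss infinitely many $F_n$, and (1) would give $\mathbb P(G\notin O)=1$, contradicting $x\in\Sigma$. ∎

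**Proof of (i).** Let $B_n$ be the set of $x\in F_n$ for which some point $s\in S$, called a *witness*, satisfies one of
$$
\begin{aligned}
\text{(a)}\quad&\mu(s)\le0\quad\text{and}\quad u_n(x)(s)>q+|\mu(s)|/\tau_n,\\
\text{(b)}\quad&\mu(s)\ge0\quad\text{and}\quad -l_n(x)(s)>q+|\mu(s)|/\tau_n.
\end{aligned}
$$
With $\hat H_n$ in place of $u_n(x)$ and $l_n(x)$, these are exactly the two ways in which coverage can fail. So, outside a null set, failure of coverage implies $G_n\in B_n$. The Lemma gives
$$
\limsup_n\mathbb P^*(\mathrm{Cov}_n^{\,c})\le\mathbb P(A).
$$
It remains to show that $T\ge q$ on $A$.

Fix $\omega\in A$ and take $(x_n)$ from the Lemma. Choose a witness $s_n$ whenever $x_n\in B_n$. Since $S$ is compact and the partition is finite, there is an infinite set $N$ of indices along which the $s_n$ lie in one cell $V_i$, converge to a point $s$, and satisfy the same alternative. We may assume that this is (a). Case (b) follows on replacing $(\mu,u_n,u)$ by $(-\mu,-l_n,-l)$, which exchanges $Z_i^-$ and $Z_i^+$.

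Let $V_j$ be the cell containing $s$, so that $U(s)=U^j(s)$. By (a) and (2),
$$
q+\limsup_{n\in N}\frac{|\mu(s_n)|}{\tau_n}\ \le\ \limsup_{n\in N}u_n(x_n)(s_n)\ \le\ \max\{U^i(s),U^j(s)\}.\tag{3}
$$
The right side is finite and $\tau_n\to0$, so $\mu(s_n)\to0$ along $N$. As $\mu(s_n)\le 0$, it follows that
$$
s\in\overline{\mu^{-1}[-\eta,0]\cap V_i}\qquad\text{for every }\eta>0.
$$
Hence $s\in Z_i^-$. Since $s\in V_j$, the same display gives $s\in Z_j^-$. So the right side of (3) is at most $T$, while the left side is at least $q$. ∎

**Proof of (ii).** On $\mathrm{Cov}_n$, no point of $Z$ lies in either confidence region, so $|\hat H_n|\le q$ on $Z$. If $Z$ is empty there is nothing to prove. Otherwise choose $z_1,z_2,\ldots\in Z$ so as to include a dense subset of each $Z\cap V_i$. For every $k$, (P) and (1) give
$$
\limsup_n\mathbb P^*(\mathrm{Cov}_n)\le\mathbb P\Big(\max_{r\le k}|H(z_r)|\le q\Big).
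$$
The restriction of $H$ to each cell is continuous, so the events on the right decrease to $\{\sup_Z|H|\le q\}$. Let $k\to\infty$. ∎

This completes the proof of the theorem.

## 4. Comparison with the hypotheses as printed in [1]

This section is not part of the proof. It checks that our formulation loses nothing. The four conventions are as follows.

1. In [1], the lower and upper bounds may be functions of two different weakly convergent sequences. We take these to converge jointly, and let $G_n$ be the pair.
2. Pointwise convergence in distribution means convergence of finite-dimensional distributions.
3. The null set in the confining inequalities does not depend on $s$.
4. The weak limit $G$ is separable.

### The conventions in [1]

The proof of [1, Theorem 5] applies a continuous mapping lemma to a function of the pair, and then compares suprema. These two steps use conventions 1 and 3.

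For the upper bound, that proof applies the same lemma to pointwise convergent functions. This presupposes a representation
$$
\hat H_n=h_n(G_n),\quad H=h(G),\quad h_n(x_n)\to h(x)\text{ pointwise whenever }F_n\ni x_n\to x\in F.\tag{4}
$$
Condition (4) implies (P). To see this, take a finite $D\subseteq S$ and a closed $K\subseteq\mathbb R^D$, and apply our Lemma to $B_n=\{x\in F_n:h_n(x)|_D\in K\}$. On $A$ we have $H|_D\in K$, so (1) holds for $\hat H_n|_D$ and $H|_D$.

Under the "restrained central limit theorem" of [1], conventions 1–3 are automatic. There $l_n=u_n=h_n$ and $l=u=h$, and (2), applied with both signs to the cell containing $s$, gives (4).

Separability is a hypothesis of the extended continuous mapping theorem [7, Theorem 1.11.1] that [1] generalises. We use it only to fill in the sequence in the Lemma. It can be dropped when $F\subseteq F_n$, since then $x$ itself fills the gaps. This includes the standard choice $F_n=\ell^\infty(S)^k$ of [1].

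All four conventions hold in the three applications of [1]: absolute values, conjunctions and symmetric differences. In each, everything is a function of a single sequence with a limit in $C(S)^k$, and the confining inequalities hold surely. Moreover
$$
h_n(x)=\tau_n^{-1}\big(\phi(\gamma+\tau_nx)-\phi(\gamma)\big),
$$
where $\gamma$ is the vector of signals and $\phi$ is continuous and piecewise linear. This gives (4).

### None of the conventions can simply be omitted

Take $S=[0,1]$ with cells $[0,\tfrac12]$ and $(\tfrac12,1]$, and let $\mu=0$ and $q=1$. Then $\mathrm{Cov}_n=\{\sup_S|\hat H_n|\le1\}$. Let $X,Y$ be independent and uniform on $\{0,2\}$.

*Without 1.* Let $\hat H_n=X1_{\{1/n\}}-Y1_{\{1/(2n)\}}$ and $H=0$. The constant functions $-Y$ and $X$ confine $\hat H_n$. Separately, they converge weakly to $L=-X$ and $U=X$. The coverage is $1/4$ but $\mathbb P(T<1)=1/2$, so (i) fails.

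*Without 2.* Let $\hat H_n\equiv X$, confined by the constants $0$ and $2$. Let $H$ equal $X$ on the first cell and $Y$ on the second. All one-point distributions agree. The coverage is $1/2$ but $\mathbb P(\sup_S|H|\le1)=1/4$, so (ii) fails.

*Without 3.* Let $\hat H_n=2\cdot1_{\{W\}}$ with $W$ uniform on $S$, and let $H$ and all the bounds be $0$. At each fixed $s$ the bounds hold almost surely. The coverage is $0$ but $T=0$, so (i) fails.

*Without 4.* Suppose that Lebesgue measure extends to a measure $\nu$ on all subsets of $[0,1]$. This is consistent with ZFC if a measurable cardinal is [10]. Take intervals $I_n$ of length at most $1/2$, with lengths tending to $0$, that cover every point infinitely often. Let $W$ have law $\nu$, and let $W_n$ take values outside $I_n$ with law $\nu(\,\cdot\mid I_n^c)$. Put
$$
G_n=1_{\{W_n\}},\quad G=1_{\{W\}},\quad F_n=\{1_{\{t\}}:t\notin I_n\},\quad F=\{1_{\{t\}}:t\in S\}.
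$$
The laws of $G_n$ converge to that of $G$ in total variation. No sequence $x_n\in F_n$ converges in $\ell^\infty(S)$, so the restraint condition is vacuous. Then $\hat H_n=l_n(G_n)=u_n(G_n)=2G_n$ and $H=L=U=0$ violate (i).

## 5. Suprema over moving sets

Our proof bypasses [1, Theorem 5], but the same argument also proves it. Assume (C) and (P). For arbitrary sets $S_n^\pm\subseteq S$, put
$$
M_n=\max\Big\{\sup_{S_n^+}(-\hat H_n),\ \sup_{S_n^-}\hat H_n\Big\},\qquad
M=\max\Big\{\sup_{\liminf S_n^+}(-H),\ \sup_{\liminf S_n^-}H\Big\}.
$$
Let $T'$ be $T$ with $Z_i^\pm$ replaced by $\bigcap_m\overline{V_i\cap\overline{\bigcup_{n\ge m}S_n^\pm}}$. Then
$$
\liminf_n\mathbb P_*(M_n<q)\ge\mathbb P(T'<q),\qquad
\limsup_n\mathbb P^*(M_n\le q)\le\mathbb P(M\le q).
$$

For the first bound, repeat the proof of (i) with these alternatives:

- (a) $s\in S_n^-$ and $u_n(x)(s)>q-1/n$;
- (b) $s\in S_n^+$ and $-l_n(x)(s)>q-1/n$.

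Outside a null set, $M_n\ge q$ implies $G_n\in B_n$. In case (a), the limit $s$ of the witnesses lies in the closure of $V_i\cap\bigcup_{n\ge m}S_n^-$ for every $m$. It therefore lies in the new sets for both $i$ and $j$, and (2) gives $q\le\max\{U^i(s),U^j(s)\}\le T'$. Case (b) is symmetric.

For the second bound, every finite subset of $\liminf S_n^\pm$ is eventually contained in $S_n^\pm$. Apply (P) and (1) to such finite subsets. Then let them increase to sets that are dense in each $V_i\cap\liminf S_n^\pm$, as in the proof of (ii).
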